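\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{a4wide}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
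\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Theta functions with algebraic zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theta function that is a Borcherds product has only algebraic zeros. We prove that the positive definite quadratic forms of any given rank whose theta functions have only algebraic zeros make up finitely many linear families, and that these families come from orthogonal modular forms with Heegner divisors. For every other form a uniformly positive proportion of the zeros is transcendental, and for generic forms of rank at least $3$ this proportion tends to $1$. We find the theta functions with algebraic zeros in weight $3/2$ up to finitely many exceptions, and in weight $2$ up to finitely many families of dimension at most $3$.
\end{abstract}

\maketitle

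\section{Introduction}

If a non-zero modular form with algebraic Fourier coefficients vanishes at a point $\tau$ of the upper half-plane $\H$, then $j(\tau)$ is algebraic. By Schneider's theorem \cite{schneider}, $\tau$ is therefore either a quadratic irrationality or transcendental. The Eisenstein series $E_k$ illustrate the second possibility: all their zeros outside the orbits of $i$ and $e^{2\pi i/3}$ are transcendental \cite{kohnen}. At the other extreme are Borcherds products \cite{borcherds}, which vanish only at quadratic irrationalities.

Theta functions show both kinds of behaviour. Hermann found that the zeros of binary theta functions are quadratic (see \cite[Section~1]{sw}). Schwagenscheidt and Williams \cite{sw} proved that these functions are Borcherds products, as are the weight $2$ theta functions of binary hermitian forms over $\Z[i]$ and a quaternionic family of weight $4$. They also exhibited theta functions with transcendental zeros, and they posed the problem of classifying the theta functions of weight $2$ that are Borcherds products. The zeros for one sequence of self-dual lattices of growing rank have since been located by Raveh \cite{raveh}. We know of no earlier classification result in any rank $n\geq 3$.

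The infinite families in \cite{sw} all arise by restricting the Siegel theta constant to a linear space of matrices on which it has a Heegner divisor. In this paper we prove a converse in every rank.

For a positive definite matrix $A\in\Sym_n(\Q)$ we write $A[x]=x^tAx$ and
\[
\vartheta_A(\tau)=\sum_{x\in\Z^n}e^{\pi i\tau A[x]}.
\]
This is a modular form of weight $n/2$ for a congruence subgroup. Among its zeros on the compact modular curve, counted as in the valence formula, let $t(A)\in[0,1]$ be the proportion of those that are transcendental points of $\H$. Thus $t(A)=0$ says that all zeros in $\H$ are algebraic, which is the case whenever $\vartheta_A$ is a Borcherds product. The number $t(A)$ does not change if $A$ is rescaled or replaced by an \emph{equivalent} form $U^tAU$ with $U\in\GL_n(\Z)$.

\begin{theorem}\label{theorem main}
Let $n\geq 1$.
\begin{enumerate}
\item There are finitely many linear subspaces $W_1,\dots,W_s\subset\Sym_n(\Q)$ such that $\vartheta_A$ has only algebraic zeros if and only if $A$ is equivalent to an element of some $W_j$.
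\item There is a constant $c_n>0$ such that $t(A)\geq c_n$ for all other $A$.
\item If $n\geq3$ and $\varepsilon>0$, there are finitely many proper subspaces of $\Sym_n(\Q)$ such that $t(A)>1-\varepsilon$ unless $A$ is equivalent to an element of one of them.
\end{enumerate}
\end{theorem}

There is no restriction on the level or the determinant of $A$. To describe the spaces $W_j$, let $\Theta(Z)=\sum_{x\in\Z^k}e^{\pi iZ[x]}$ be the theta constant on the Siegel half-space $\H_k$, so that $\vartheta_A(\tau)=\Theta(\tau A)$. For a subspace $W\subset\Sym_k(\Q)$ put $T_W=\H_k\cap(W\otimes\C)$.

\begin{theorem}\label{theorem structure}
Each $W_j$ can be chosen as a block diagonal sum of spaces $W\subset\Sym_k(\Q)$ of the following two types.
\begin{enumerate}
\item \emph{Quadratic type.} The determinant on $W$ is a constant multiple of $Q^{k/2}$, where $k$ is even and $Q$ is a rational quadratic form of signature $(1,m+1)$ with $m\geq0$. The domain $T_W$ is the half-space for $O(2,m+2)$, and $\Theta|_{T_W}$ is a modular form of weight $k/4$ that vanishes only on Heegner divisors.
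\item \emph{Split type.} The space $W$ has a basis of semidefinite matrices $A_1,\dots,A_r$ whose ranks add up to $k$, and
\begin{equation}\label{eq split product}
\Theta(\tau_1A_1+\dots+\tau_rA_r)=\prod_{i}\vartheta_i(\tau_i)\prod_{i<j}\Psi_{ij}(\tau_i,\tau_j).
\end{equation}
Here the $\vartheta_i$ are theta functions with only quadratic zeros, and the $\Psi_{ij}$ are holomorphic modular functions on $\H\times\H$, the half-space for $O(2,2)$, that vanish only on Heegner divisors.
\end{enumerate}
\end{theorem}

So for each $n$ there is a finite list of orthogonal modular forms with Heegner divisors, including forms on $O(2,1)$, such that every theta function of rank $n$ with algebraic zeros is a product of restrictions of members of the list.

In ranks $3$ and $4$ we can be explicit. We call $A$ \emph{decomposable} if it is equivalent to an orthogonal sum of forms of smaller rank.

\begin{theorem}\label{theorem ternary}
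With finitely many exceptions up to equivalence and scaling, the theta function of a ternary form $A$ has only algebraic zeros if and only if $A$ is decomposable.
\end{theorem}

A quaternary form $A$ is \emph{hermitian} over an imaginary quadratic order $\cO$ if $\Z^4$ can be made into a free $\cO$-module with $A[\alpha x]=|\alpha|^2A[x]$ for all $\alpha\in\cO$.

\begin{theorem}\label{theorem quaternary}
There is a finite set $\mathcal{E}$ of subspaces of $\Sym_4(\Q)$, each of dimension at most $3$, such that the theta function of a quaternary form $A$ has only algebraic zeros if and only if
\begin{enumerate}
\item $A$ is equivalent to an orthogonal sum of two binary forms, or
\item $A$ is hermitian over $\Z[i]$ or over $\Z[\sqrt{-2}]$, or
\item $A$ is equivalent to an element of a space in $\mathcal{E}$.
\end{enumerate}
In particular, every theta function of weight $2$ that is a Borcherds product is of one of these three kinds.
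\end{theorem}

\begin{example}
The theta function of the level $5$ form
\[
A=\begin{pmatrix}2&-1&-1&-1\\-1&2&0&0\\-1&0&4&-1\\-1&0&-1&4\end{pmatrix}
\]
is a Borcherds product that was left unexplained in \cite[Section~6.4]{sw}. It belongs to case (2). Indeed, $A$ is hermitian for the module structure given by $\sqrt{-2}\,e_1=e_1+e_3+e_4$ and $\sqrt{-2}\,e_2=-e_3$.
\end{example}

\begin{remark}
The finiteness statements are ineffective. We do not determine the exceptions in Theorem~\ref{theorem ternary} or the set $\mathcal{E}$, so the problem from \cite{sw} is reduced to finitely many families rather than solved completely.
\end{remark}

The idea behind Theorem~\ref{theorem main} is that the zeros of $\vartheta_A$ are the points where a varying modular curve $\{\tau A\}$ meets one fixed divisor $\{\Theta=0\}$. By the Andr\'e--Oort conjecture, proved for $\mathcal{A}_n$ by Tsimerman \cite{tsimerman}, the algebraic zeros lie on finitely many special subvarieties of this divisor. On the other hand, the curves equidistribute, so they cannot avoid the rest of the divisor unless a whole Shimura subvariety containing them does. The equidistribution argument follows Clozel and Ullmo \cite{cu}. The use of homogeneous dynamics to count intersections with a fixed subvariety is close in spirit to the work of Tayou and Tholozan \cite{tt}.

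Section~\ref{section preliminaries} collects facts about special subvarieties and Jordan algebras. In Section~\ref{section families} we describe the linear families on which $\Theta$ has a special divisor, and in Section~\ref{section equidistribution} we prove Theorems~\ref{theorem main} and~\ref{theorem structure}. Sections~\ref{section ternary} and~\ref{section quaternary} treat ternary and quaternary forms by studying the zeros near the cusps. We conclude with some remarks in Section~\ref{section remarks}.

\section{Preliminaries - Special subvarieties and linear families}\label{section preliminaries}

Let $G=\Sp_{2n}(\R)$ and let $\Gamma\subset\Sp_{2n}(\Z)$ be the theta group. The function $\|\Theta\|(Z)=|\Theta(Z)|\det(\Im Z)^{1/4}$ is $\Gamma$-invariant. We denote the zero set of $\Theta$ by $D\subset\H_n$. Its image in $\Gamma\backslash\H_n$ is algebraic.

A \emph{special submanifold} of $\H_n$ is an irreducible component of the preimage of a special subvariety of $\mathcal{A}_n$. We use the following standard facts, see \cite{moonen}. Special submanifolds are complex and totally geodesic, and those of dimension $0$ are the CM points. Their $\Sp_{2n}(\Q)$-translates and their non-empty intersections are special. If the real points of a semisimple $\Q$-subgroup $\mathbf{L}\subset\Sp_{2n}$ contain the circle group of scalar rotations about a CM point $Z$, then $\mathbf{L}(\R)^0Z$ is special.

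Tsimerman's theorem \cite{tsimerman} states that the Zariski closure of any set of CM points in $\mathcal{A}_n$ is a finite union of special subvarieties. Hence there is a $\Gamma$-invariant, locally finite union
\[
\Sigma\subset D
\]
of special submanifolds that contains all CM points of $D$.

For positive definite $A\in\Sym_n(\Q)$ let $H_A\subset G$ be the image of $\SL_2(\R)$ under
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}a1_n&bA\\cA^{-1}&d1_n\end{pmatrix}.
\]
It acts on the curve $\H A$ through the usual action on $\H$, and the image of $\mathrm{SO}(2)$ is the group of scalar rotations about $iA$. So the curves $X+\H A$ with $X\in\Sym_n(\Q)$ are special.

\begin{lemma}\label{lemma CM}
If a special submanifold meets $X+\H A$ in a point $X+\tau A$ and does not contain this curve, then $\tau$ is quadratic. A zero $\tau$ of $\vartheta_A$ is algebraic if and only if $\tau A\in\Sigma$.
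\end{lemma}

\begin{proof}
The abelian variety with period matrix $X+\tau A$ is isogenous to $(\C/(\Z+\Z\tau))^n$, so it has CM if and only if $\tau$ is quadratic. The intersection in the first claim is special of dimension $0$, hence a CM point. The second claim follows from this and Schneider's theorem, because $\H A\not\subset D$.
\end{proof}

A \emph{family} is a subspace $W\subset\Sym_n(\Q)$ containing a positive definite matrix $E$ such that $XE^{-1}X\in W$ for all $X\in W$. We refer to \cite{fk,satake} for what follows. The product $\frac12(XE^{-1}Y+YE^{-1}X)$ makes $W_\R$ a Euclidean Jordan algebra with unit $E$, and $T_W$ is its tube domain. The matrices
\[
\begin{pmatrix}0&X\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\E^{-1}XE^{-1}&0\end{pmatrix}\qquad(X\in W)
\]
generate the Lie algebra of a semisimple $\Q$-group $\mathbf{L}_W$. The group $\mathbf{L}_W(\R)^0$ contains $H_E$ and is transitive on $T_W$, so $T_W$ is special. A decomposition $W=\bigoplus W_{(i)}$ into ideals gives $T_W=\prod T_{W_{(i)}}$, and it gives a decomposition $\Q^n=\bigoplus V_i$ such that the forms in $W_{(i)}$ factor through $V_i$.

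A Euclidean Jordan algebra $J$ of rank one is $\R$, with tube domain $T_J=\H$. If $J$ has rank two, its Jordan determinant is a quadratic form $Q$ of signature $(1,m+1)$, with bilinear form $(\cdot,\cdot)$, and $T_J$ is the half-space for $O(2,m+2)$. A \emph{real quadric} in $T_J$ is a hypersurface
\begin{equation}\label{eq quadric}
cQ(Z)+(b,Z)+a=0,\qquad a,c\in\R,\quad b\in J,\quad Q(b)-ac<0.
\end{equation}
Real quadrics are totally geodesic. The \emph{Heegner divisors} are those with rational $a,b,c$. For the algebra $\Q\times\Q$ they are the graphs $\tau_2=\gamma\tau_1$ with $\gamma\in\GL_2^+(\Q)$.

Since $\Theta(iE)>0$, the set $D\cap T_W$ is a divisor in $T_W$, possibly empty. We call the family $W$ \emph{admissible} if $D\cap T_W\subset\Sigma$. By Lemma~\ref{lemma CM}, every positive definite $A$ in an admissible family has $t(A)=0$.

\section{The structure of admissible families}\label{section families}

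We start with the totally geodesic hypersurfaces of a tube domain. Their classification is well known, and we include a short proof.

\begin{lemma}\label{lemma hypersurfaces}
Let $W$ be a family. Every complete totally geodesic complex hypersurface $\cZ\subset T_W$ is the preimage of a point or of a real quadric under the projection $T_W\to T_J$, where $J$ is an ideal of $W_\R$ of rank one or two, respectively. In particular, $\Sigma$ has codimension at least $2$ in $\H_n$ if $n\geq3$.
\end{lemma}

\begin{proof}
After a real change of basis we have $E=1_n$, and we may assume that $i1_n\in\cZ$. The tangent space of $T_W$ there is $W_\C$, with hermitian product $\tr(a\bar b)$. The tangent space of $\cZ$ is a hyperplane $\nu^\perp$. It is a complex Lie triple system, so it is closed under $(a,b)\mapsto a\bar ba$. By the polar decomposition \cite[Chapter~X]{fk} we can use the stabilizer of $i1_n$ to arrange that $\nu=\sum\nu_je_j$, with a Jordan frame $(e_j)$ and $\nu_j\geq0$. For $a,b\in\nu^\perp$ we have $\tr(a\nu a\bar b)=\tr(a\bar ba\nu)=0$. Hence
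\begin{equation}\label{eq ana}
a\nu a\in\C\nu\qquad\text{for all }a\in\nu^\perp.
\end{equation}

Suppose that $\nu_j>0$ and that $e_k\neq e_j$ lies in the same simple ideal $J$ as $e_j$. Choose $a$ in the Peirce space $J_{jk}$ with $a^2=e_j+e_k$. Then $a\in\nu^\perp$ and $a\nu a=\nu_ke_j+\nu_je_k$, so $\nu$ is a multiple of $e_j+e_k$ by \eqref{eq ana}. This holds for every such $k$. Thus $J$ has rank two and $\nu$ is a multiple of its unit.

Otherwise each $e_j$ with $\nu_j>0$ spans an ideal. If there is only one such $j$, then $\cZ$ is tangent to a fibre of the projection to the factor $\H$. If $\nu_j,\nu_k>0$, apply \eqref{eq ana} to a non-zero $a=a_je_j+a_ke_k\in\nu^\perp$. It shows that $\nu$ lies in $J=\R e_j+\R e_k$ and that $a_j=-a_k$.

In both rank two cases $\cZ$ is tangent to the preimage of the quadric $Q(Z)=-1$ in $T_J$. A totally geodesic submanifold is determined by its tangent space at one point, so the lemma follows.
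\end{proof}

Next, let $A_1,\dots,A_r\in\Sym_n(\Q)$ be non-zero semidefinite matrices whose ranks add up to $n$ and whose sum is positive definite. They span a family, with a decomposition $\Q^n=\bigoplus V_i$. We write $\Theta(\tau_1,\dots,\tau_r)=\Theta(\sum\tau_iA_i)$. This is a finite sum of products of theta series of cosets of the lattices $\Z^n\cap V_i$, so it is modular in each variable for some congruence subgroup $\Gamma'$. We call $(A_1,\dots,A_r)$ a \emph{special system} if the zero set of this function is a union of hypersurfaces $\tau_i=\mathrm{const}$ and of graphs $\tau_j=\gamma\tau_i$ with $i\neq j$ and $\gamma\in\GL_2^+(\Q)$.

\begin{lemma}\label{lemma systems}
Let $(A_1,\dots,A_r)$ be a special system.
\begin{enumerate}
\item Expand $\Theta$ in the variable $\tau_i$ at any cusp. The divisor of the leading coefficient consists of those components of the divisor of $\Theta$ that do not involve $\tau_i$, with the same multiplicities.
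\item Let $\vartheta_i(\tau_i)$ and $\Theta_{ij}(\tau_i,\tau_j)$ be the theta functions of $\Z^n\cap V_i$ and $\Z^n\cap(V_i+V_j)$. Then $\Psi_{ij}=\Theta_{ij}/(\vartheta_i\vartheta_j)$ is holomorphic and vanishes only on graphs, and \eqref{eq split product} holds.
\item If $r=2$ and no graphs occur, then $\Z^n=(\Z^n\cap V_1)\oplus(\Z^n\cap V_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $(\Gamma')^r$ the divisor has finitely many components, and a double coset $\Gamma'\gamma\Gamma'$ is a finite union of single cosets. So if the other variables stay in a compact set and $\tau_i$ is close enough to the cusp, no component involving $\tau_i$ is met. Now (1) follows from Hurwitz's theorem.

The functions $\vartheta_i$ and $\Theta_{ij}$ are the limits of $\Theta$ as the remaining variables tend to $i\infty$. By (1), the divisor of $\Psi_{ij}$ consists of the graphs relating $\tau_i$ and $\tau_j$, and the quotient $u$ of the two sides of \eqref{eq split product} is a modular function without zeros or poles on $\H^r$. By Rosenlicht's lemma, a unit on a product of varieties is a product of units on the factors. Since $u$ tends to $1$ when all variables but one tend to $i\infty$, we get $u=1$. In (3) the same argument gives $\Psi_{12}=1$. Then $\Z^n$ and its sublattice $(\Z^n\cap V_1)\oplus(\Z^n\cap V_2)$ have the same theta function, so they are equal.
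\end{proof}

\begin{proposition}\label{proposition structure}
Every admissible family is equivalent to a block diagonal sum of families of the two types in Theorem~\ref{theorem structure}. The blocks of split type can be taken to be spanned by special systems in which any two variables are connected by a chain of graphs in the zero set.
\end{proposition}

\begin{proof}
Let $\cZ$ be a component of $D\cap T_W$. It lies in a special submanifold contained in $D$, and so it equals the intersection of that submanifold with $T_W$. Hence $\cZ$ is special. Let $J$ be the ideal given by Lemma~\ref{lemma hypersurfaces}.

We claim that $J$ is defined over $\Q$. If not, there is a $\Q$-simple ideal $W'$ such that $J'=J\cap W'_\R$ is neither $0$ nor $W'_\R$. The simple ideals of $W'_\R$ are Galois conjugate, so no non-zero rational linear form on $W'$ vanishes on one of them. By Kronecker's theorem, the lattice $W'\cap2\Sym_n(\Z)$ therefore projects densely to $J'$. As $\Theta$ is periodic under this lattice, we get $\cZ+J'\subset D$. The components of $D\cap T_W$ are locally finite, so $\cZ+J'=\cZ$. This is absurd, since the equation of $\cZ$ involves each simple factor of $J$.

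If $J$ has rank one, then $\cZ$ lies over a quadratic point, by Lemma~\ref{lemma CM} applied to $\H E$. If $J$ has rank two, then $\cZ$ lies over a Heegner divisor. To see this, move $\cZ$ by an element of $\mathbf{L}_W(\Q)$ so that $c\neq0$ in \eqref{eq quadric}. For all rational $(X,A)$ in a non-empty open subset of $W_\R\times W_\R$, the curve $X+\H A$ meets $\cZ$ in a single point $X+\tau A$. By Lemma~\ref{lemma CM}, the number
\[
|\tau|^2=\frac{cQ(X)+(b,X)+a}{cQ(A)}
\]
is rational, where $X$ and $A$ are projected to $J$. Hence $b/c$ and $a/c$ are rational.

Now join two one-dimensional ideals of $W$ if their sum occurs as $J$ for some $\cZ$, and group the $\Q$-simple ideals of $W$ into connected components. Let $W'$ be the sum of the ideals in one component and $W''$ the sum of the others, and write $E=E'+E''$. If $W''\neq0$, then $(E',E'')$ is a special system without graphs. By Lemma~\ref{lemma systems}(3), the lattice $\Z^n$ splits accordingly, and so does $\Theta$. It remains to consider a single component.

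If it consists of one-dimensional ideals, it is of split type by Lemma~\ref{lemma systems}. Otherwise it is a $\Q$-simple family $W\subset\Sym_k(\Q)$ of dimension at least $2$. Then $\Theta$ has a zero on $T_W$, since by the Koecher principle $1/\Theta$ cannot be a holomorphic modular form of negative weight. So $W_\R=J$ has rank two. Every irreducible factor of $\det|_W$ divides $Q$, and $Q$ is irreducible over $\Q$. Thus $\det|_W$ is a multiple of $Q^{k/2}$, which also shows that $\Theta|_{T_W}$ has weight $k/4$.
\end{proof}

\section{Equidistribution - The proof of Theorems~\ref{theorem main} and~\ref{theorem structure}}\label{section equidistribution}

Put $H=H_{1_n}$ and $g_A=\diag(A^{1/2},A^{-1/2})$, so that $H_A=g_AHg_A^{-1}$. The orbit $\Gamma g_AH\subset\Gamma\backslash G$ is closed and carries an $H$-invariant probability measure $\mu_A$. This measure is ergodic for each unipotent one-parameter subgroup of $H$. We use three results on unipotent flows, the last of which rests on Ratner's measure classification.

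\begin{enumerate}
\item[(A)] \cite[Theorem~2]{dm1} There is a compact set $C\subset\Gamma\backslash G$ with the following property. If $U$ is a unipotent one-parameter subgroup and $\Gamma gU$ misses $C$, then $gUg^{-1}$ lies in a proper rational parabolic subgroup.
\item[(B)] \cite[Theorem~6.1]{dm2} Given a compact set $C$ and $\varepsilon>0$, there is a compact set $C'$ such that every unipotent trajectory starting in $C$ spends a proportion at least $1-\varepsilon$ of each time interval $[0,T]$ in $C'$.
\item[(C)] \cite[Theorem~1.1]{ms} Let $\mu_j$ be probability measures that are invariant and ergodic for unipotent one-parameter subgroups. Suppose that they converge to a probability measure $\mu$, and let $x\in\supp\mu$. Then $\supp\mu=x\Stab(\mu)$, and there are $\epsilon_j\to1$ in $G$ with $x\epsilon_j\in\supp\mu_j\subset(\supp\mu)\epsilon_j$ for large $j$.
\end{enumerate}

The next proposition is a version of the main theorem of \cite{cu}. We need to work on $\Gamma\backslash G$ in order to control tangent directions, and we need to know that the limit is a linear family.

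\begin{proposition}\label{proposition limit}
Every sequence of positive definite $A_j\in\Sym_n(\Q)$ has a subsequence for which there are a family $W$, a connected semisimple group $L\subset G$ and $g\in G$ with the following properties.
\begin{enumerate}
\item Each $A_j$ is equivalent to an element of $W$.
\item $T_W$ is the $L$-orbit of $g\cdot i1_n$, and $gHg^{-1}\subset L$. If $W=\Sym_n(\Q)$, then $L=G$.
\item The measures $\mu_{A_j}$ converge to the homogeneous probability measure on $\Gamma Lg$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $H_A$-invariant subspaces of $\R^2\otimes\R^n$ have the form $\R^2\otimes V$, and the symplectic form is non-degenerate on them. So $H_A$ lies in no proper parabolic subgroup. A unipotent one-parameter subgroup of $\SL_2(\R)$ that fixes a vector of transcendental slope lies in no proper $\Q$-subgroup. Hence $\supp\mu_A$ meets the set $C$ of (A). The generic points of $\mu_A$ are dense in its support, so (B), applied to a compact neighbourhood of $C$, shows that the measures $\mu_A$ are tight. We may therefore assume that $\mu_{A_j}$ converges to a probability measure $\mu$.

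Apply (C) with $x=\Gamma g$, and discard finitely many $j$. We have $g\epsilon_j\in\gamma_jg_{A_j}H$ for some $\gamma_j\in\Gamma$. From $x\epsilon_jH\epsilon_j^{-1}\subset x\Stab(\mu)$ and the connectedness of $H$ we get $\epsilon_jH\epsilon_j^{-1}\subset\Stab(\mu)$. Let $L$ be generated by the groups
\[
g\epsilon_jH\epsilon_j^{-1}g^{-1}=\gamma_jH_{A_j}\gamma_j^{-1}.
\]
It is the identity component of the real points of a $\Q$-group, and its Lie algebra is perfect.

The group $L_j=\gamma_j^{-1}L\gamma_j$ contains $H_{A_j}$, hence the geodesic symmetry at $iA_j$. So $L_j$ is stable under a Cartan involution. It follows that $L_j$ is semisimple and that its orbit through $iA_j$ is totally geodesic. This orbit is complex, because $L_j$ contains the scalar rotations about $iA_j$. The element $\diag(1_n,-1_n)$ of the Lie algebra of $H_{A_j}$ grades the Lie algebra of $L_j$ as $\fl_-\oplus\fl_0\oplus\fl_+$, where
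\[
\fl_+=\left\{\sm0X00:X\in W^j_\R\right\}
\]
for a subspace $W^j\subset\Sym_n(\Q)$ containing $A_j$. Bracketing $\sm00{A_j^{-1}}0$ twice with $\sm0X00$ shows that $XA_j^{-1}X\in W^j$ for $X\in W^j$. So $W^j$ is a family. At $iA_j$ the spaces $\fl_\pm$, which are exchanged by the symmetry, give the real tangent vectors $W^j_\R$, and $\fl_0$ gives purely imaginary ones. The orbit thus has tangent space $W^j_\C$, and so it is $T_{W^j}$.

We next compare the spaces $W^j$. Let $P$ be the Siegel parabolic subgroup, the stabilizer of the Lagrangian $\Lambda=\R^n\oplus0$. The groups $\gamma_j(P\cap L_j)\gamma_j^{-1}$ are rational parabolic subgroups of $L$, and these fall into finitely many conjugacy classes under $\Gamma\cap L$ \cite[\S15]{borel}. After passing to a subsequence and multiplying the $\gamma_j$ on the left by elements of $\Gamma\cap L$, which does not change $L_j$, we may assume that they coincide. Since $A_j$ is invertible, the space fixed by the unipotent radical of $P\cap L_j$ is $\Lambda$. Hence $\gamma_j\Lambda=\gamma_1\Lambda$. So $L_j$ is conjugate to $L_1$ under $P\cap\Gamma$, and $W^j$ is $\GL_n(\Z)$-equivalent to $W=W^1$. This proves (1).

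By the theorem of Borel and Harish-Chandra, the orbit $\Gamma L$ is closed of finite volume. We have $\supp\mu_{A_j}\subset\Gamma Lg\epsilon_j$, so $\mu$ is supported on $\Gamma Lg$. It is also invariant under $g^{-1}Lg$, which proves (3). Since $\mu$ is $H$-invariant, we have $gHg^{-1}\subset L$.

Finally, replace $L$ and $g$ by $L_1$ and $\gamma_1^{-1}g$. The geodesic symmetry at $g\cdot i1_n$ lies in $L$, so it has a fixed point on $T_W$. Its only fixed point is $g\cdot i1_n$. If $W=\Sym_n(\Q)$, then $\fl_+$ and $\fl_-$ generate the Lie algebra of $G$. This proves (2).
\end{proof}

We now express $t(A)$ as an integral. Let $\zeta=(\tau-i)/(\tau+i)$. For $g\in G$ consider the disc $\Delta_g(\zeta)=g\cdot\tau1_n$. Then
\[
\|\Theta\|(\Delta_g(\zeta))=|f_g(\zeta)|\,(1-|\zeta|^2)^{n/4}
\]
with a holomorphic function $f_g$, which can locally be chosen to depend continuously on $g$. Fix $0<r<1$ and put
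\[
N(g)=\sum_{\substack{|\zeta|<r,\ f_g(\zeta)=0\\ \Delta_g(\zeta)\notin\Sigma}}\log\frac r{|\zeta|}\in[0,\infty].
\]
Zeros are counted with multiplicity, and $N(g)=0$ if $f_g$ vanishes identically. As $\Sigma$ is closed, Hurwitz's theorem shows that $N$ is lower semicontinuous on $\Gamma\backslash G$.

By Lemma~\ref{lemma CM} and the valence formula, $\vartheta_A$ has $t(A)n/8\pi$ zeros with $\tau A\notin\Sigma$ per unit of hyperbolic area. The integral of $\log(r/|\zeta|)$ over $|\zeta|<r$ with respect to this area is $-2\pi\log(1-r^2)$. Unfolding gives
\begin{equation}\label{eq unfolding}
\int N\,d\mu_A=\kappa\,t(A),\qquad\kappa=-\frac n4\log(1-r^2).
\end{equation}

\begin{proposition}\label{proposition proportion}
Let $A_j$ and $W$ be as in Proposition~\ref{proposition limit}. If $W$ is not admissible, then $\liminf t(A_j)>0$. If $W=\Sym_n(\Q)$ and $n\geq3$, then $t(A_j)\to1$.
\end{proposition}

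\begin{proof}
Let $\mu$ be the limit measure. By \eqref{eq unfolding} and semicontinuity, $\kappa\liminf t(A_j)\geq\int N\,d\mu$.

Suppose that $W$ is not admissible. Choose a smooth point $p\notin\Sigma$ of the reduced hypersurface $D\cap T_W$. After multiplying $g$ by an element of $L$ we have $p=g\cdot i1_n$. The rotations about $p$ decompose the complexified Lie algebra of $L$ as $\mathfrak{p}^-\oplus\mathfrak{k}_\C\oplus\mathfrak{p}^+$. Here $\mathfrak{k}$ is the Lie algebra of the stabilizer $L_p$, and the abelian subalgebra $\mathfrak{p}^+$ is the tangent space of $T_W$. Let $v\in\mathfrak{p}^+$ span the tangent line of $\Delta_g$. The element $[v,\bar v]$ acts on $\mathfrak{p}^+$ by a non-zero scalar $c$, so for every $w\in\mathfrak{p}^+$ we have
\[
cw=[[v,\bar v],w]=[v,[\bar v,w]]\in[\mathfrak{k}_\C,v].
\]
Hence $L_pv$ spans $\mathfrak{p}^+$, and for some $k\in L_p$ the disc $\Delta_{kg}\subset T_W$ is transversal to $D\cap T_W$ at $p$. Then $N(kg)>0$. As $N$ is lower semicontinuous and $\Gamma kg\in\supp\mu$, we get $\int N\,d\mu>0$.

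Now let $W=\Sym_n(\Q)$ and $n\geq3$, so that $\mu$ is the Haar measure. By Lemma~\ref{lemma hypersurfaces}, $\Sigma$ has real codimension at least $4$. So $\Delta_g$ misses $\Sigma$ for almost all $g$, and Jensen's formula gives
\[
N(g)=\kappa+\int_0^1\log\|\Theta\|(\Delta_g(re^{2\pi ix}))\,dx-\log\|\Theta\|(\Delta_g(0))
\]
almost everywhere. If $\log\|\Theta\|$ is integrable on $\Gamma\backslash\H_n$, the last two terms have the same integral, and $\int N\,d\mu=\kappa$ as required.

To check integrability, cover $\Gamma\backslash\H_n$ by finitely many translates of a Siegel set. On each of them $\Theta$ becomes an even theta constant $\Theta'(Z)=\sum_{x\in\Z^n+a/2}\pm e^{\pi iZ[x]}$, which is bounded on the Siegel set. For almost all $Y$, the coset $\Z^n+a/2$ has a unique $Y$-shortest vector $x_0$ up to sign. The mean over $X$ of $\log|\Theta'(X+isY)|+\pi sY[x_0]$ is a convex function of $s>0$, and it tends to $0$ or $\log2$ as $s\to\infty$. So it is non-negative. It follows that the mean over $X$ of $|\log\|\Theta'\|(X+iY)|$ is $O(\tr Y)$ on the Siegel set. In Jacobi coordinates $1\ll y_1\ll\dots\ll y_n$ the invariant measure has density $\prod y_j^{-1-j}$ and $\tr Y\ll y_n$, so the integral converges.
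\end{proof}

\begin{proof}[Proof of Theorems~\ref{theorem main} and~\ref{theorem structure}]
Enumerate the admissible families as $W_1,W_2,\dots$. We claim that for some $s$, every $A$ with $t(A)<1/s$ is equivalent to an element of $W_1\cup\dots\cup W_s$. Otherwise, choose a counterexample $A_s$ for each $s$. By Propositions~\ref{proposition limit} and~\ref{proposition proportion}, infinitely many $A_s$ are equivalent to elements of a single admissible family, which is a contradiction. Since $t$ vanishes on admissible families, this proves parts (1) and (2) of Theorem~\ref{theorem main}. Theorem~\ref{theorem structure} now follows from Proposition~\ref{proposition structure}.

For part (3), enumerate all proper subspaces instead. If the claim fails, there are $A_s$ with $t(A_s)\leq1-\varepsilon$ that are not equivalent to an element of any of the first $s$ subspaces. Then Proposition~\ref{proposition limit} yields $W=\Sym_n(\Q)$, and this contradicts Proposition~\ref{proposition proportion}.
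\end{proof}

\section{Ternary theta functions - The proof of Theorem~\ref{theorem ternary}}\label{section ternary}

We write $\theta(Z,z)=\sum_ye^{\pi iZ[y]+2\pi iz\cdot y}$ for the Riemann theta function of degree $1$ or $2$, and $\|x\|$ for the distance from a real number $x$ to $\Z$. Let $\mathcal{Q}\subset\H_2$ be the union of the quadrics
\[
\det(Z-u)=-\tfrac14,\qquad u=\sm{u_1}{u_{12}}{u_{12}}{u_2},\quad u_1,u_2\in1+2\Z,\quad u_{12}\in\tfrac12+\Z.
\]
These are among the classical zeros of the theta constant of degree $2$. We need slightly more.

\begin{lemma}\label{lemma real points}
Let $Z\in\mathcal{Q}$ and $\xi\in\R^2$. Then $\theta(Z,\xi)=0$ if and only if $\xi\in\Z^2$.
\end{lemma}

\begin{proof}
Write $Z-u=Z'-\sm0{1/2}{1/2}0$ with $Z'=\sm\tau zzw$. Then $\tau w=z^2-z$ and $\theta(Z,\xi)=\theta(Z',\eta)$, where $\eta=\xi+(\frac12,\frac12)$. By Poisson summation in the first variable, this is a non-zero multiple of
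\[
\sum_{k,m\in\Z}\exp\left(\pi i\left(wm^2+2\eta_2m-(\eta_1+k+mz)^2/\tau\right)\right).
\]
In the variables $k+m$ and $k$ the sum factors as
\[
e^{-\pi i\eta_1^2/\tau}\,\theta(\tau',\eta_1\tau'+\eta_2)\,\theta(\tau'',\eta_1\tau''-\eta_2),\qquad\tau'=-z/\tau,\quad\tau''=(z-1)/\tau.
\]
Each of the two Jacobi theta functions vanishes exactly when $\eta_1,\eta_2\in\frac12+\Z$.
\end{proof}

\begin{lemma}\label{lemma nondiagonal}
If a positive definite $B\in\Sym_2(\Q)$ is not equivalent to a diagonal form, then $\H B$ meets $\mathcal{Q}$. In particular, $\vartheta_B$ has a zero in $\H$.
\end{lemma}

\begin{proof}
The set $\mathcal{Q}$ is invariant under $\GL_2(\Z)$. So we may assume that $B=\sm1bbc$ with $0<b\leq\frac12$ and $c\geq1$. We have to find $u$ such that the polynomial $\det(\tau B-u)+\frac14$ has negative discriminant. Put $\delta=c-b^2$ and $e=u_{12}-bu_1$. The discriminant is
\[
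(\delta u_1-u_2+2bu_{12}-b^2u_1)^2-\delta(1-4e^2),
\]
and a suitable choice of $u_2$ makes the first term at most $1$. If $b$ has denominator $m$, its odd multiples are equally spaced in $\R/\Z$ with gaps at most $2/m$. So we can choose $u_1,u_{12}$ with $|e|\leq1/m\leq b$. For $m=2$ we get $e=0$, and for $m=3$ we get $|e|=\frac16$. Hence we can always arrange $|e|\leq\min(b,\frac14)$.

We are done if $\delta(1-4e^2)>1$. Otherwise $\delta\leq1+\frac{16}3e^2\leq1+\frac43b$, and so $0\leq c-1<2b$. In this case take $u=\sm1{1/2}{1/2}1$. The discriminant is then $(c-1)(c-1-2b)+b(5b-4)<0$.
\end{proof}

\begin{proposition}\label{proposition ternary}
Let $(A_1,\dots,A_r)$ be a special system in $\Sym_3(\Q)$ with $r\geq2$. Then every positive definite rational form $A$ in its span is decomposable.
\end{proposition}

\begin{proof}
We can write $A$ as the sum of a special system of two matrices, of ranks $1$ and $2$. After rescaling the two variables, its theta function is
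\[
\Theta(\tau_1,\tau)=\sum_{y\in\Z^2}\ \sum_{x\in\Z+\xi\cdot y}e^{\pi i(\tau_1x^2+\tau B[y])}
\]
for a binary form $B$ and some $\xi\in\Q^2$. Suppose that $A$ is indecomposable. Then $\xi$ has order $M>1$ modulo $\Z^2$. Let $h$ be any integer divisible by $2$ and by $M$, and put $X_h=h\xi\xi^t$. Since $hx^2\equiv X_h[y]\pmod2$, Poisson summation gives
\begin{equation}\label{eq ternary cusp}
\Theta(h-1/\sigma,\tau)=\sqrt{\sigma/i}\,\sum_{k\in\Z}e^{\pi i\sigma k^2}\,\theta(X_h+\tau B,k\xi).
\end{equation}
By Lemma~\ref{lemma systems}(1), every zero $\tau$ of the coefficient for $k=0$ is also a zero of the coefficient for $k=\pm1$. Lemma~\ref{lemma real points} therefore shows that
\begin{equation}\label{eq misses}
\text{none of the curves }X_h+\H B\text{ meets }\mathcal{Q}.
\end{equation}
By Lemma~\ref{lemma nondiagonal} we may assume that $B=\diag(\beta_1,\beta_2)$ with coprime positive integers $\beta_j$. Let $M_j$ be the denominator of $\xi_j$. As $A$ is indecomposable, we have $M_1,M_2>1$. Put $g=\gcd(M_1,M_2)$.

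\emph{The case $g>1$.} Write $X_h=\sm{x_1}zz{x_2}$. As $h$ varies, $z$ runs through $\frac1g\Z/\Z$. With $e=z-u_{12}$, the polynomial $\det(X_h+\tau B-u)+\frac14$ has discriminant
\[
\big(\beta_2(x_1-u_1)-\beta_1(x_2-u_2)\big)^2-\beta_1\beta_2(1-4e^2).
\]
We can choose $h$ and $u$ such that $|e|\leq\frac16$ and the first term is at most $1$. If $\beta_1\beta_2\geq2$, the discriminant is then negative, contrary to \eqref{eq misses}.

If $\beta_1=\beta_2=1$, then \eqref{eq misses} says that
\[
\left\|\tfrac12(x_1-x_2)\right\|^2+\left\|z-\tfrac12\right\|^2\geq\tfrac14\qquad\text{for all }h.
\]
The mean of $\|x\|^2$ over any finite subgroup of $\R/\Z$ is at most $\frac18$, and the mean of $\|z-\frac12\|^2$ is $\frac1{12}+\frac1{6g^2}$. This forces $g=2$. Then $M$ is even, and $h=M$ gives $z\equiv\frac12$, so $x_1-x_2$ must be an odd integer. With $\ell=M\xi$ this means $\ell_1^2-\ell_2^2\equiv M\pmod{2M}$. Since $\gcd(\ell_1,\ell_2,M)=1$, both $\ell_j$ are prime to $M$. Hence $M=g=2$ and $\ell_1^2-\ell_2^2\equiv2\pmod4$, which is impossible.

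\emph{The case $g=1$.} Here we count zeros. Define the \emph{density} of a divisor on a modular curve as $4\pi$ times its degree divided by the hyperbolic area of the curve. The divisor of a form of weight $k$, cusps included, has density $k$, and rescaling the variable does not change densities. Take $h=0$ in \eqref{eq ternary cusp}. The coefficients are
\[
b_k(\tau)=\theta(\beta_1\tau,k\xi_1)\,\theta(\beta_2\tau,k\xi_2).
\]

For $z\in\Q$, the theta transformation formula shows that $\theta(\tau,z)$ has order $\|ac/2+cz\|^2$ at the cusp $a/c$. The order is measured in the parameter $e^{\pi i\rho}$, where $\tau=\sm abcd\rho$ with a matrix in $\SL_2(\Z)$. So $\theta(\tau,0)$ vanishes only at the cusps with $ac$ odd, and there it has order $\frac14$. Let $p$ be a prime dividing $M_j$, and consider the minimum of the order over $z\in\frac1p\Z$ at such a cusp. For $p=2$ it is $0$. For odd $p$ it is $\frac14$ if $p\mid c$ and $\frac1{4p^2}$ otherwise. The condition $p\mid c$ holds for a proportion $\frac1{p+1}$ of these cusps, weighted by their widths. So the common zeros of the functions $\theta(\beta_j\tau,k\xi_j)$ at the cusps have density $0$ if $p=2$, and otherwise density at most
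\[
\frac12\left(\frac1{p+1}+\frac p{p+1}\cdot\frac1{p^2}\right)=\frac1{2p}\leq\frac16.
\]
By the Chinese remainder theorem, the common zeros of the $b_k$ at the cusps have density at most $\frac13$. Hence, for generic $\tau_1$, the zeros of $\Theta(\tau_1,\cdot)$ in $\H$ have density at least $\frac23$. They all lie on graphs, because $b_0$ has no zeros in $\H$.

A double coset $\Gamma'\gamma\Gamma'$ contains equally many left and right cosets. So the graphs contribute the same density to the zeros of $\Theta(\cdot,\tau)$ for generic $\tau$. This is impossible, since $\Theta(\cdot,\tau)$ has weight $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem ternary}]
Unary theta functions have no zeros in $\H$, and binary ones have only quadratic zeros by Hermann's theorem. So $t(A)=0$ for decomposable $A$. Conversely, an indecomposable $A$ with $t(A)=0$ is equivalent to an element of some $W_j$ consisting of a single block. This block is of split type because $3$ is odd, and it has dimension $1$ by Proposition~\ref{proposition ternary}.
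\end{proof}

\section{Quaternary theta functions - The proof of Theorem~\ref{theorem quaternary}}\label{section quaternary}

Let $W\subset\Sym_4(\Q)$ be a $\Q$-simple family of rank two and dimension $m+2$. The traceless part of $E^{-1}W_\R$ is spanned by $m+1$ anticommuting involutions of $\R^4$, so $m\leq2$. If $m=2$, they generate $M_2(\C)$. The commutant of $E^{-1}W$ is then an imaginary quadratic field $K$, and $W$ is the space of all hermitian forms on $\Q^4=K^2$. We study this case first.

By a theorem of Borevich and Faddeev (see \cite[Theorem~3.2]{jkprst}), every lattice in $K^2$ is $\GL_2(K)$-equivalent to $\cO\oplus\fa$, where $\cO$ is an order and $\fa\subset K$ is a lattice with $\cO\fa=\fa$. We identify $\Z^4$ with such a lattice, scaled so that $1$ is a shortest non-zero vector of $\fa$. We write the points of $T_W$ as $Z=(\tau,z,w)$ with $z\in K\otimes_\Q\C$, so that
\[
Z[x,y]=\tau|x|^2+2\langle x,zy\rangle+w|y|^2,\qquad Q(Z)=\tau w-\langle z,z\rangle.
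\]
Here $\langle\cdot,\cdot\rangle$ is the Euclidean product on $K_\R\cong\C$, extended bilinearly. For $u,v\in K_\R$ we consider the surface
\[
S_{u,v}=\{(\tau,u\tau+v,w+|u|^2\tau):\tau,w\in\H\},
\]
on which $Z[x,y]=\tau|x+uy|^2+2\langle x,vy\rangle+w|y|^2$. These surfaces cover $T_W$.

If $\cO=\Z[\sqrt{-d}]$, then Poisson summation in $x$ shows that
\begin{equation}\label{eq F}
\Theta(1-1/\sigma,z,w)=\frac\sigma{i\sqrt d}\,F(\sigma,\sigma z,w+\sigma\langle z,z\rangle),\qquad F(Z)=\sum_{x\in\cX,\,y\in\fa}e^{\pi iZ[x,y]},
\end{equation}
where $\cX=(\frac12+\Z)+(\frac d2+\Z)\,i/\sqrt d\subset K$. This change of variables comes from a rational orthogonal transformation, so it preserves the set of Heegner divisors.

Define $\lambda(x,y)\in W_\R$ by $(\lambda(x,y),Z)=Z[x,y]$. This vector is isotropic, and it determines $(x,y)$ up to a scalar of absolute value $1$. We write $F(Z)=\sum c(\lambda)e^{\pi i(\lambda,Z)}$ and call $\lambda$ an \emph{exponent} if $c(\lambda)\neq0$.

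The next proof uses that a series with isotropic exponents can vanish on a hyperplane only by cancellation in pairs. This is the reflection principle for forms of singular weight due to Wang and Williams \cite{ww}, see also \cite{sww}.

\begin{proposition}\label{proposition hermitian necessary}
If $\Theta|_{T_W}$ vanishes only on Heegner divisors, then $\cO$ is $\Z[i]$ or $\Z[\sqrt{-2}]$, and $\fa=\cO$.
\end{proposition}

\begin{proof}
Suppose that the theta function $\vartheta_\cO$ has a zero $\tau_0\in\H$. For $u\in K$, the forms $|x+uy|^2$ and $|y|^2$ are a special system, and the leading coefficient at $w=i\infty$ is $\vartheta_\cO(\tau)$. By Lemma~\ref{lemma systems}(1), $\Theta$ vanishes on the line $\tau=\tau_0$ of $S_{u,0}$. By analytic continuation in $u$, it then vanishes on the hypersurface $\tau=\tau_0$ of $T_W$, which is not a real quadric. So $\vartheta_\cO$ has no zeros, and the same holds for $\vartheta_\fa$. By Lemma~\ref{lemma nondiagonal}, both lattices have orthogonal bases. In particular $\cO=\Z[\sqrt{-d}]$ for some integer $d\geq1$, and we may use \eqref{eq F}.

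Let $x_0$ be a shortest vector of $\cX$ and let $x_1\in\cX$ be arbitrary. Put $\lambda_0=\lambda(x_0,0)$ and $\lambda_1=\lambda(x_1,1)$. We claim that
\begin{equation}\label{eq reflection}
c(\nu\lambda_1)=c(\nu\lambda_0)\qquad\text{whenever }\nu\lambda_0\text{ is an exponent.}
\end{equation}
For the positive definite form $Y_0[x,y]=|x-x_1y|^2+|x_0|^2|y|^2$, the exponents minimizing $(\lambda,Y_0)$ are exactly $\lambda_0$ and $\lambda_1$. So as $T\to\infty$ we have, locally uniformly on $W_\C$,
\[
e^{-\pi i(\lambda_0,Z+iTY_0)}F(Z+iTY_0)\to c(\lambda_0)+c(\lambda_1)e^{\pi i(\lambda_1-\lambda_0,Z)}.
\]
Hence $F$ has zeros at bounded distance from $iTY_0$ for all large $T$.

The divisor of $F$ has finitely many components modulo an arithmetic group. So the components are given by equations \eqref{eq quadric} in which $(a,b,c)$ lies in a fixed lattice and $ac-Q(b)$ is bounded. On a component with $c\neq0$ we have $Q(\Im Z)\leq(ac-Q(b))/c^2$. Our zeros therefore lie on components with $c=0$. Their normal vectors $b$ are orthogonal to $\Im Z$, whose direction tends to that of $Y_0$, so only finitely many $b$ occur. Consequently $F$ vanishes on a real hyperplane $(b,Z)+a=0$ with $(b,Y_0)=0$.

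On this hyperplane, the terms of $F$ with exponents on any one line $\lambda+\R b$ must cancel. Such a line contains at most two isotropic vectors. So every exponent has exactly one partner on its line, and the partner has the same coefficient. The partner of $\lambda_0$ has the same pairing with $Y_0$, so it is $\lambda_1$. The partner of $\nu\lambda_0$ is then $\nu\lambda_1$, which proves \eqref{eq reflection}. Note also that
\[
c(\lambda_1)=\#\{\epsilon\in\fa:|\epsilon|=1,\ \epsilon x_1\in\cX\}.
\]

If $d$ is odd, then $c(\lambda_0)=4$. So $\fa$ has at least four shortest vectors, whence $\fa=\Z[i]$, and $ix_1\in\cX$ for every $x_1\in\cX$. Taking $x_1=\frac12+i/(2\sqrt d)$ gives $d=1$.

If $d$ is even, we may take $x_0=\frac12$, and $c(\lambda_0)=2$. Apply \eqref{eq reflection} with $x_1=\frac12$ and $\nu=1+4/d$. It gives $\alpha\in\fa\cap2\cX$ with $|\alpha|^2=1+4/d$, that is, $\alpha=\pm1\pm2i/\sqrt d$. So $2i/\sqrt d\in\fa$, and $d\leq4$. If $d=4$, then $i\in\fa$, and $x_1=(1+i)/2$ gives $c(\lambda_1)\geq4$, a contradiction. So $d=2$, and $\fa=\cO$ because $\Z[\sqrt{-2}]$ is a principal ideal domain.
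\end{proof}

For $\cO=\fa=\Z[i]$, the function $\Theta|_{T_W}$ is a Borcherds product by \cite[Proposition~4.1]{sw}. In the other case we compare $F$ with a Weyl denominator for a hyperbolic reflection group, a point of view that goes back to Borcherds and to Gritsenko and Nikulin.

\begin{proposition}\label{proposition hermitian sufficient}
If $\cO=\fa=\Z[\sqrt{-2}]$, then $\Theta|_{T_W}$ vanishes only on Heegner divisors.
\end{proposition}

\begin{proof}
Call $x\in\cO$ even if $\sqrt{-2}$ divides $x$, and odd otherwise. Then $2\cX$ is the set of odd elements. After rescaling $x$, we may regard $F$ as the sum over $\mathcal{S}=\{(x,y)\in\cO^2:x\text{ odd}\}$. Put $\lambda_0=\lambda(1,0)$.

\emph{Step 1: a reflection group.} For $\eta\in\{1,\sqrt{-2}\}$, the involution $s_\eta(x,y)=(\bar x,\eta\bar x-\eta\bar y/\bar\eta)$ preserves $\mathcal{S}$. With $\alpha=\lambda(1,\eta)-\lambda_0$ it satisfies
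\[
\lambda(s_\eta(x,y))=\lambda(x,y)+\left(|x|^2-\tr(x\bar y/\bar\eta)\right)\alpha,
\]
and the coefficient of $\alpha$ is an odd integer. So $F$ is divisible by $1+e^{\pi i(\alpha,Z)}$. The same holds for the conjugates of $s_\eta$ and $\alpha$ under the maps $(x,y)\mapsto(x+\epsilon y,y)$ with $\epsilon$ even. We call all these vectors $\alpha$ simple roots, and we let $R$ be the group generated by their reflections.

Identify the positive definite forms $|x+uy|^2+h^2|y|^2$ with the points $(u,h)$ of hyperbolic $3$-space. The mirrors of the simple roots are the hemispheres of radius $1$ centred at $1+\sqrt{-2}\cO$ and those of radius $1/\sqrt2$ centred at $i/\sqrt2+\sqrt{-2}\cO$. Any two of them are orthogonal, tangent or disjoint. So $R$ acts as a right-angled Coxeter group, and the region $\mathcal{P}$ above the hemispheres is a fundamental polyhedron.

The open discs under the hemispheres cover all points $u$ except the even elements of $\cO$. By symmetry it suffices to check this for $u=a+bi$ with $0\leq a\leq1$ and $0\leq b\leq1/\sqrt2$. An uncovered point satisfies $a^2+b^2\geq2a$ and $a^2+b^2\geq\sqrt2b$. The average of these inequalities forces $u$ to be a corner of the rectangle, and only $u=0$ satisfies both. If $(x,y)\in\mathcal{S}$ and $y\neq0$, then $-x/y$ is not an even element of $\cO$. So it lies in one of the discs, and the corresponding reflection decreases $|y|$. Hence every primitive vector in $\mathcal{S}$ is $R$-equivalent to $\pm(1,0)$.

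\emph{Step 2: the zeros of $F$ near the cusp.} Let $Y_0\in\mathcal{P}$, and let $I$ be the set of simple roots orthogonal to $Y_0$. These roots are pairwise orthogonal. For $s\in R$, the vector $s\lambda_0-\lambda_0$ is a positive combination of the simple roots in a reduced word for $s$. So the exponents minimizing $(\lambda,Y_0)$ are the vectors $\lambda_0+\sum_{\alpha\in I'}\alpha$ with $I'\subset I$. Therefore
\[
e^{-\pi i(\lambda_0,Z+iTY_0)}F(Z+iTY_0)\to2\prod_{\alpha\in I}\left(1+e^{\pi i(\alpha,Z)}\right)
\]
locally uniformly as $T\to\infty$. The left side is divisible by the product, and the quotient tends to $2$ by the maximum principle. Since $F$ is $R$-invariant, we obtain the following for every positive definite $Y_0$ and every bounded set $\Omega$: for large $T$, all components of the divisor of $F$ that meet $\Omega+iTY_0$ are Heegner divisors.

\emph{Step 3: every component reaches this cusp.} Suppose that the union $D'$ of the non-Heegner components of the divisor of $\Theta|_{T_W}$ is not empty. On $S_{u,v}$, the limit of $\Theta$ as $\tau\to i\infty$ is
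\[
\sum_{y\in\cO,\ uy\in\cO}e^{\pi i(w-2\langle u,v\rangle)|y|^2}.
\]
This is $1$ or a value of $\vartheta_\cO(\tau)=\theta(\tau,0)\theta(2\tau,0)$, so it is non-zero. Hence $\Theta$ vanishes identically on no line $w=\mathrm{const}$ in $S_{u,v}$. By Hurwitz's theorem, $D'$ therefore meets a surface $S_{u,v}$ with $u,v\in K$.

The intersection is the preimage of an algebraic curve in a product of two modular curves, and $w$ is not constant on this curve. So it has a branch on which $w\to i\infty$ and $\tau$ tends to a zero of $\vartheta_\cO$. This zero is a cusp $a/c$ or $a/(2c)$ with $a,c$ odd. It can be moved to $1$ by the map $\tau\mapsto-1/(2\tau)$ and the matrices $\sm abcd\in\SL_2(\Z)$ with $2\mid b$ and $4\mid c$. By the theta transformation formula in $x$, these maps extend to rational automorphisms of $T_W$ that preserve $D'$. They permute the surfaces $S_{u,v}$ and change the coordinate $w$ on them only by a real constant. The substitution in \eqref{eq F} has the same effect on these surfaces.

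So we may assume that $\tau=1-1/\sigma$ with $\sigma=iT$ and $T\to\infty$. The Puiseux expansion of the branch gives $w=\rho\sigma+O(1)$ for some $\rho>0$. Thus a non-Heegner component of the divisor of $F$ contains points $iTY_0+O(1)$ with $Y_0$ positive definite. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem quaternary}]
The forms in (1) have $t(A)=0$ by Hermann's theorem. So do those in (2), by \cite[Proposition~4.1]{sw} and Proposition~\ref{proposition hermitian sufficient}, since a Heegner divisor not containing $\H A$ meets it only in quadratic points. Let $\mathcal{E}$ consist of the spaces $W_j$ of dimension at most $3$. We have to show that each remaining $W_j$ consists of forms of kind (1) or (2).

This is clear if all blocks of $W_j$ have size at most $2$. A block of size $3$ has dimension at least $3$ and is covered by Proposition~\ref{proposition ternary}. A block of size $4$ and quadratic type is covered by Proposition~\ref{proposition hermitian necessary}.

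It remains to exclude a special system of four matrices of rank one whose variables are connected by graphs. Three of the variables are then already connected by graphs. Let the fourth tend to $i\infty$. By Lemma~\ref{lemma systems}(1), we obtain a ternary special system in which each variable occurs in a graph. By Proposition~\ref{proposition ternary}, all positive definite rational forms in its span are decomposable. For the forms in a compact set, the summands are generated by vectors of bounded length, so only finitely many decompositions occur. Hence one decomposition is orthogonal for the whole span, and its summand of rank one spans one of the lines $V_i$. The ternary theta function is then the product of a function of $\tau_i$ and a function of the other two variables. So it cannot vanish on a graph involving $\tau_i$, a contradiction.
\end{proof}

\section{Further remarks}\label{section remarks}

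\subsection{The size of the families}
A block of quadratic type in $\Sym_k(\Q)$ gives $m+1$ anticommuting involutions of $\R^k$. So $2^{\lfloor(m+1)/2\rfloor}$ divides $k$, and the block has dimension at most $2\log_2k+2$. The families in \cite{sw} have $(k,m)=(2,1)$, $(4,2)$ and $(8,3)$. We do not know whether $m\geq4$ occurs in any rank.

\subsection{Heegner divisors and Borcherds products}
Our theorems concern divisors, so they give necessary conditions for a theta function to be a Borcherds product with respect to any lattice. We have not constructed weakly holomorphic input forms for the families in Theorem~\ref{theorem structure} or for the family over $\Z[\sqrt{-2}]$. Their existence is an instance of the converse problem for Borcherds products, which Bruinier \cite{bruinier} solved for a large class of lattices.

\subsection{Other Siegel modular forms}
The proofs of parts (1) and (2) of Theorem~\ref{theorem main} use only that $\Theta$ is a Siegel modular form of positive weight with algebraic coefficients and non-zero constant term. They apply in the same way to the restrictions $\tau\mapsto f(\tau A)$ of any such form $f$, for example a Siegel Eisenstein series.

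\end{document}
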